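\documentclass[a4paper]{jpconf}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem*{theorem}{Theorem}

\begin{document}
\title{Sharp Bounds on Flavour Violation in a Warped Extra Dimensional Model with Custodial Protection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pattern of rare $K$ and $B$ decays in the Randall--Sundrum model with custodial protection is known from parameter scans and from estimates based on flavour anarchy. We derive an inequality that holds at every point of the parameter space. It bounds the tree level flavour changing $Z$ couplings in terms of the left-right $\Delta F=2$ couplings, the singular values of the 5D down-type Yukawa matrix, and one number fixed by the top sector. No hierarchy of mixing angles, choice of phases or prior is assumed. For the contribution of gauge boson mixing, none of the coefficients in the bound can be lowered. Mixing with Kaluza--Klein fermions is bounded as well. The ceilings on the $K$, $B_d$ and $B_s$ amplitudes stand approximately in the ratio $1:m_b|V_{ts}|^2/m_s:m_b|V_{td}|^2/m_d$, so the smallness of the effects in $B$ decays becomes a theorem with explicit hypotheses. The reported exclusion between a large $S_{\psi\phi}$ and large effects in $K\to\pi\nu\bar\nu$, in contrast, is not a property of the model. We construct points with perturbative Yukawa couplings at which the two vary independently, reaching $|S_{\psi\phi}|\approx0.6$ together with a fivefold enhancement of $K_L\to\pi^0\nu\bar\nu$.
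\end{abstract}

\section{Introduction}
In a warped extra dimension \cite{RS}, the localisation that generates the quark mass hierarchy also generates flavour changing neutral currents (FCNC) at tree level. The custodial parity $P_{LR}$ \cite{ACDP} removes them from the $Z$ couplings of left-handed down quarks \cite{DF2}, which leaves the right-handed couplings in control of rare decays.

Gori \cite{Gori}, reporting on work with Blanke, Buras, Duling and Gemmler \cite{Rare}, drew two conclusions from a scan at a Kaluza--Klein (KK) mass of about $2.5$~TeV:
\begin{itemize}
\item rare $K$ decays can depart strongly from the Standard Model (SM), whereas rare $B$ decays cannot;
\item large effects in rare $K$ decays and in the asymmetry $S_{\psi\phi}$ exclude each other.
\end{itemize}
Both were proposed as ways to rule out the model.

Here we decide both statements analytically. The first is replaced by an upper bound, valid for any KK scale, which also shows under which conditions it fails. The second is disproved by an explicit family of parameter points. As in \cite{Gori}, we work at tree level and at leading order in the inverse KK mass. All numbers below are obtained by inserting inputs into closed formulae.

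\section{Why Go Beyond a Scan?}
The criteria of \cite{Gori,Rare} were repeated in \cite{BurasMsg,BlankeProc}, and the contrast between $K$ and $B$ decays remains the accepted description of the model \cite{BurasRev}. Later work refined the couplings \cite{BDG,Bauer,Casagrande} and enlarged the scans \cite{Snowmass,Straub}. Bauer et al.\ \cite{Bauer} stressed that the size of the right-handed couplings depends on the localisation of the right-handed top quark.

The closest results to ours are those of Barbieri et al.\ \cite{Barbieri} and Straub \cite{Straub}. Replacing every function of the Yukawa matrices by a power of an average coupling, they estimated that the right-handed $Z$ coupling scales as $m_im_j/|V_{ti}V_{tj}|$. Straub's scan of a two-site version of the model found changes of up to $50\%$ in $B_{s,d}\to\mu^+\mu^-$, well beyond the $15\%$ of \cite{Gori}.

The reach thus depends on how one samples, and the estimate is not a bound. Ratios of minors of a Yukawa matrix can be arbitrarily large or small even when all its singular values are equal. Moreover, the points that survive $\epsilon_K$ at low KK scales are not generic \cite{CFW,DF2}. Ruling out a model requires a statement about all of its points. The one such statement we know of follows from the right-right $\Delta F=2$ operator, and we compare with it in Sec.~\ref{sec:ceil}.

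\section{The Model}
\subsection{The Flavour Parameters}\label{sec:par}
The bulk symmetry is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_X\times P_{LR}$. The Higgs field sits on the IR brane, and the quark representations are those of \cite{Rare}. We write $f=ke^{-kL}$, so that $M_{KK}\simeq2.45f$. For all fields we choose the sign of the bulk mass such that $c>1/2$ means localisation towards the UV brane, and we define
\begin{equation}
F^2(c)=\frac{1-2c}{1-e^{-(1-2c)kL}}\,,\qquad z(c)=\frac32-c\,,\qquad a(c)=\frac{F^2(c)}{z(c)}\,.
\end{equation}
Let $t\in[e^{-kL},1]$ be the conformal coordinate. Up to terms of relative order $e^{-(3-2c)kL}$, the function $a(c)$ is twice the average of $t^2$ in the zero mode, and it decreases with $c$.

We use the mass basis of the down quarks. The bulk masses $c_Q,c_d,c_u$ are then Hermitian matrices, and
\begin{equation}\label{eq:yuk}
F(c_Q)\,\lambda_d\,F(c_d)=y\,,\qquad F(c_Q)\,\lambda_u\,F(c_u)=V^\dagger y_u\,.
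\end{equation}
Here $\lambda_{u,d}$ are the 5D Yukawa matrices, $V$ is the CKM matrix, and $y,y_u$ are diagonal with entries $\sqrt2m_q/v$, $v=246$~GeV. The down sector is described by the positive matrices
\begin{equation}
A=a(c_Q)\,,\qquad D=a(c_d)\,,\qquad R=y^{-1}Dy^{-1}\,,\qquad G=A^{-1}\,.
\end{equation}

These matrices are free parameters. Given $A$ and $D$ with eigenvalues in the range of $a$, one finds $c_Q$ and $c_d$ by inverting $a$, and (\ref{eq:yuk}) then defines $\lambda_d$. For any $\sigma_u>0$ the choice
\begin{equation}\label{eq:up}
F^2(c_u)=\sigma_u^{-2}\,y_uVF^{-2}(c_Q)V^\dagger y_u
\end{equation}
makes $\lambda_u/\sigma_u$ unitary. All quark masses and CKM parameters are reproduced by construction, so no fit is needed.

The size of the Yukawa couplings enters in two places.

\paragraph{The down sector.}
Put $\hat\lambda_d=z(c_Q)^{1/2}\lambda_d\,z(c_d)^{1/2}$ and let its singular values lie in $[\sigma_-,\sigma_+]$. For bulk masses in $[0.35,0.7]$ they differ from those of $\lambda_d$ by at most $20\%$. Equation (\ref{eq:yuk}) reads $y=A^{1/2}\hat\lambda_dD^{1/2}$, hence $(\hat\lambda_d\hat\lambda_d^\dagger)^{-1}=A^{1/2}RA^{1/2}$ and
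\begin{equation}\label{eq:window}
\mu_-\le A^{1/2}RA^{1/2}\le\mu_+\,,\qquad \mu_\pm=\sigma_\mp^{-2}\,.
\end{equation}

\paragraph{The top quark.}
Put $\tau_i=V_{ti}^*$. The third column of the up-type relation in (\ref{eq:yuk}) is $y_t\tau=F(c_Q)\lambda_uF(c_u)e_3$. Therefore
\begin{equation}\label{eq:N}
N\equiv\tau^\dagger A^{-1}\tau=\frac{\|z(c_Q)^{1/2}\lambda_uF(c_u)e_3\|^2}{y_t^2}
\le\frac{\|z(c_Q)\|\,\|\lambda_u\|^2\,\|F^2(c_u)\|}{y_t^2}\,.
\end{equation}
For example, $c_Q\ge0.35$, $c_u\ge-1/2$, $\|\lambda_u\|\le3$ and $m_t=145$~GeV at the KK scale give $N\le30$.

\subsection{FCNC at Tree Level}\label{sec:fcnc}
We take the leptons to be localised at the UV brane. At zero momentum, the neutral gauge field that they source depends on the extra dimension only through a term proportional to $t^2$. This term is induced by the Higgs field and points along $T_L^3-T_R^3$. It therefore vanishes for $d_L$ and acts on $d_R$.

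The coefficients are known \cite{Bauer,Casagrande}. They follow from Eqs.~(11), (18) and (19) of \cite{Bauer}, whose $c$ is our $-c$, on replacing $m_Z^2(T^3-s_w^2Q)$ by $m_W^2(T_L^3-T_R^3)$ at the vertex containing the overlap integral. In units of $g/c_w$, the effective coupling for $i\ne j$ is
\begin{equation}\label{eq:dg}
\delta g_R^{ij}=-\frac{m_W^2kL}{4f^2}D_{ij}-\frac{m_im_j}{4f^2}H_{ij}\,,\qquad
H=\frac{2}{1+2c_Q}\left(\frac1{F^2(c_Q)}-1+\frac{a(c_Q)}2\right).
\end{equation}
The first term comes from gauge boson mixing and the second from mixing with KK fermions. Since $(1+2c)(3-2c)=4-(2c-1)^2$,
\begin{equation}\label{eq:H}
AH=\frac{1-F^2(c_Q)(1-A/2)}{1-(c_Q-\frac12)^2}\,,\qquad\text{so that}\qquad 0\le H\le\chi G\,.
\end{equation}
For $0.35\le c_Q\le0.7$ this holds with $\chi=25/24$.

With $\lambda_t^{ij}=V_{ti}^*V_{tj}$, the shift of the SM loop function is $\delta X_{ij}=8\pi^2\delta g_R^{ij}/(g^2\lambda_t^{ij})$ \cite{Straub}, that is
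\begin{equation}\label{eq:dX}
\delta X_{ij}=-\frac{\pi^2kL\,m_im_j}{f^2\lambda_t^{ij}}\,(R+\xi H)_{ij}\,,\qquad \xi=\frac{2}{g^2kL}\,.
\end{equation}
We write $\delta X_K$, $\delta X_d$ and $\delta X_s$ for $ij=sd$, $bd$ and $bs$. The decays $K\to\pi\nu\bar\nu$ and $B\to K\nu\bar\nu$ depend on $X_{SM}+\delta X$, and $B_{s,d}\to\mu^+\mu^-$ depend on $Y_{SM}-\delta X$.

KK gluon exchange generates the $\Delta F=2$ operator $Q_4=(\bar d_{iR}d_{jL})(\bar d_{iL}d_{jR})$, to which colour singlet vectors do not contribute. Its coefficient is
\begin{equation}\label{eq:C4}
C_4^{ij}=-\frac{2\pi\alpha_skL}{f^2}A_{ij}D_{ij}\,,\qquad\text{hence}\qquad
\ell_{ij}\equiv|A_{ij}R_{ij}|=\frac{f^2v^2\,|C_4^{ij}|}{4\pi\alpha_skL\,m_im_j}\,.
\end{equation}
Such a product form is exact for a single KK level, as used in \cite{Rare}, and in two-site models. For the whole tower it is the standard approximation of Eq.~(22) in \cite{Bauer}. Section~\ref{sec:tower} removes this approximation.

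\section{Rare Decays: Theoretical Bounds}
\subsection{How Large Can the $Z$ Couplings Be?}
Meson mixing limits the product $A_{ij}R_{ij}$, while rare decays measure $R_{ij}$ alone. A small $A_{ij}$ might therefore seem to leave $R_{ij}$ unconstrained. The top mass prevents this, provided that all three meson systems are used together.

Let $(i,j,n)$ be a permutation of $(d,s,b)$, and put
\begin{equation}
\bar\mu=\frac{\mu_++\mu_-}2\,,\qquad \ell=\ell_{sd}+\ell_{bd}+\ell_{bs}\,,\qquad
\bar\ell_{ij}=\ell_{ij}+\frac{\ell_{in}+\ell_{jn}}2\,.
\end{equation}

\begin{theorem}
Let $A$ and $R$ be positive definite $3\times3$ matrices obeying (\ref{eq:window}). Let $\tau\in\mathbb C^3$, $N=\tau^\dagger A^{-1}\tau$ and $\ell_{ij}=|A_{ij}R_{ij}|$. Then
\begin{align}
|\tau_i\tau_jR_{ij}|&\le\frac N2\left[\ell_{ij}+\sqrt{(\bar\mu+\ell)^2-\mu_+\mu_-}\right],\label{eq:Ta}\\
|\tau_i\tau_jR_{ij}|&\le N\left[\frac1{4\sigma_-^2}+\bar\ell_{ij}\right].\label{eq:Tb}
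\end{align}
Moreover, every matrix $H$ with $0\le H\le\chi A^{-1}$ satisfies
\begin{equation}\label{eq:Tc}
|\tau_i\tau_jH_{ij}|\le\chi N(\sigma_+^2+\sigma_-^2)\left[\frac{\bar\mu}2+\bar\ell_{ij}\right].
\end{equation}
\end{theorem}

\begin{proof}
For an invertible diagonal matrix $S$, consider the transformation
\begin{equation}\label{eq:scale}
A\to SAS^\dagger\,,\qquad \tau\to S\tau\,,\qquad (R,H)\to S^{\dagger-1}(R,H)S^{-1}\,.
\end{equation}
It preserves the spectrum of $AR$, the hypotheses, and both sides of each inequality. We may therefore assume $A_{dd}=A_{ss}=A_{bb}=1$. Then $|A_{ij}|\le1$, and $G_{ii}\ge1$ by the Cauchy--Schwarz inequality.

\emph{Step 1: the top quark.} Choose a vector $x$ with $x_n=0$ and $|x_i|=|x_j|=1$, with phases such that $x^\dagger\tau=|\tau_i|+|\tau_j|$. Cauchy--Schwarz gives
\begin{equation}\label{eq:step1}
4|\tau_i\tau_j|\le|x^\dagger\tau|^2\le N\,x^\dagger Ax\le2N(1+|A_{ij}|)\,.
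\end{equation}

\emph{Step 2: the Yukawa couplings.} With $P=A^{1/2}RA^{1/2}$, (\ref{eq:window}) implies $(P-\mu_-)(\mu_+-P)\ge0$. Multiplying by $A^{-1/2}$ on both sides,
\begin{equation}\label{eq:quad}
RAR+\mu_+\mu_-G\le2\bar\mu R\,.
\end{equation}
Split the $i$th column of $R$ as $Re_i=pe_i+u$, where $p=R_{ii}$ and $u=R_{ji}e_j+R_{ni}e_n$. Define
\begin{equation}
w=e_i^\dagger Au=A_{ij}R_{ji}+A_{in}R_{ni}\,,\qquad |w|\le L_i\equiv\ell_{ij}+\ell_{in}\,.
\end{equation}
Since $(RAR)_{ii}=p^2+2p\,{\rm Re}\,w+u^\dagger Au$, the $ii$ entry of (\ref{eq:quad}) gives
\begin{equation}\label{eq:row}
u^\dagger Au+\mu_+\mu_-G_{ii}\le2p(\bar\mu-{\rm Re}\,w)-p^2\le(\bar\mu+|w|)^2\,.
\end{equation}

\emph{Step 3: the third flavour.} The claims are symmetric in $i$ and $j$, so we may label these two such that $|R_{ni}|\le|R_{nj}|$. Then $|A_{jn}R_{ni}|\le\ell_{jn}$, and
\begin{equation}
\sqrt{u^\dagger Au}\ge|e_j^\dagger Au|=|R_{ji}+A_{jn}R_{ni}|\ge|R_{ij}|-\ell_{jn}\,.
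\end{equation}
Let $\varphi(s)=\sqrt{(\bar\mu+s)^2-\mu_+\mu_-}$. From (\ref{eq:row}) and $G_{ii}\ge1$ we obtain $|R_{ij}|\le\ell_{jn}+\varphi(L_i)$. As $\varphi'\ge1$ and $L_i+\ell_{jn}=\ell$, it follows that $|R_{ij}|\le\varphi(\ell)$. By (\ref{eq:step1}),
\begin{equation}
|\tau_i\tau_jR_{ij}|\le\frac N2\left(|R_{ij}|+\ell_{ij}\right)\le\frac N2\left(\varphi(\ell)+\ell_{ij}\right),
\end{equation}
which is (\ref{eq:Ta}). The argument also applies with $\mu_-$ replaced by $0$. In that case $\varphi(\ell)=\mu_+/2+\ell$, and we obtain (\ref{eq:Tb}).

\emph{Step 4: the KK fermions.} Inserting $u^\dagger Au\ge|e_i^\dagger Au|^2=|w|^2$ into (\ref{eq:row}) gives
\begin{equation}
\mu_+\mu_-G_{ii}\le\bar\mu^2+2\bar\mu L_i\,,
\end{equation}
and the same holds for $j$. Positivity gives $|H_{ij}|\le\chi(G_{ii}+G_{jj})/2$. Now (\ref{eq:Tc}) follows from $|\tau_i\tau_j|\le N$, $L_i+L_j=2\bar\ell_{ij}$ and $2\bar\mu/(\mu_+\mu_-)=\sigma_+^2+\sigma_-^2$.
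\end{proof}

Step 1 is a form of Buzano's inequality \cite{Buzano}, and (\ref{eq:quad}) is the usual starting point for the Kantorovich inequality \cite{Kant}.

Combining (\ref{eq:dX}), (\ref{eq:Tb}) and (\ref{eq:Tc}), we arrive at our main formula:
\begin{equation}\label{eq:main}
\boxed{\;|\delta X_{ij}|\le\frac{\pi^2kL\,m_im_j\,N}{f^2\,|V_{ti}V_{tj}|^2}
\left\{\frac1{4\sigma_-^2}+\bar\ell_{ij}+\chi\xi\,(\sigma_+^2+\sigma_-^2)\left(\frac{\bar\mu}2+\bar\ell_{ij}\right)\right\}\;}
\end{equation}
Three features deserve comment.
\begin{itemize}
\item Only the moduli $|C_4^{ij}|$ enter. The bound covers points at which $\epsilon_K$ is met by tuning a phase, and points with an aligned down sector.
\item The curly bracket depends on the flavours only through $\bar\ell_{ij}$, which varies by at most a factor of two between the three systems. The prefactors stand in the ratio
\begin{equation}\label{eq:ratio}
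K:B_d:B_s=1:\frac{m_b|V_{ts}|^2}{m_s|V_{tb}|^2}:\frac{m_b|V_{td}|^2}{m_d|V_{tb}|^2}\approx1:0.084:0.074\,.
\end{equation}
The scaling estimated in \cite{Barbieri,Straub} for typical points therefore also governs the extreme ones.
\item By (\ref{eq:C4}), the terms containing $\bar\ell_{ij}$ are independent of $f$ at fixed $C_4$.
\end{itemize}

\subsection{Can the Bound Be Improved?}\label{sec:sharp}
For the gauge contribution the coefficients are optimal. We display matrices in the order $(i,j,n)$ and with $A$ normalised to unit diagonal. The transformation (\ref{eq:scale}) then adapts $\tau$ to its physical value.

\paragraph{The constant term.}
Take
\begin{equation}\label{eq:ex0}
A=\mathbf 1\,,\qquad R=\begin{pmatrix}\bar\mu&re^{i\phi}&0\\re^{-i\phi}&\bar\mu&0\\0&0&\bar\mu\end{pmatrix},\qquad
r=\frac{\mu_+-\mu_-}2\,,\qquad|\tau_i|^2=|\tau_j|^2=\frac{N_0}2\,.
\end{equation}
All $\ell_{ij}$ vanish, (\ref{eq:window}) holds, and $|\tau_i\tau_jR_{ij}|=rN_0/2$ for any phase $\phi$. Since $N-N_0=|\tau_n|^2$ can be made small, (\ref{eq:Ta}) is sharp at $\ell=0$ for every pair $\sigma_\pm$. For kaons, the physical range of $A_{bb}$ limits this: $A_{bb}=1/4$ and $N=30$ give $N_0=26$. Letting $\mu_-\to0$ shows that the constant $1/4$ in (\ref{eq:Tb}) is optimal.

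\paragraph{The coefficient of $\ell_{ij}$.}
Set $\mu_+=1$ and decouple the flavour $n$. Take $A_{ij}=\rho\in(0,1)$, $\tau=(1,1)$ and
\begin{equation}
R=\frac1{2(1-\rho)}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\end{equation}
The eigenvalues of $AR$ are $0$ and $1$, while $N=2/(1+\rho)$ and $\ell_{ij}=\rho/(2-2\rho)$. Hence $|\tau_i\tau_jR_{ij}|=N(1/4+\ell_{ij})$ for every value of $\ell_{ij}$.

\paragraph{The coefficients of $\ell_{jn}$ and $\ell_{in}$.}
Take $A_{ij}=A_{in}=0$, $A_{jn}\to1$ and $\tau=(1,1,1)$, so that $N\to2$. Let $R$ be the Gram matrix of the vectors $(1,0)$, $(x,\frac12)$ and $(-x,\frac12)$, with $x\ge\frac12$. The eigenvalues of $AR$ tend to $1,1,0$. The only non-zero $\ell$ is $\ell_{jn}=x^2-\frac14$, and
\begin{equation}
\frac{|\tau_i\tau_jR_{ij}|}N\to\frac x2=\frac14+\frac{\ell_{jn}}2+O(\ell_{jn}^2)\,.
\end{equation}
Exchanging $i$ and $j$ gives the same result for $\ell_{in}$.

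\medskip
The last two examples are limits of positive definite matrices with $\sigma_+\to\infty$. Together with the first, they show that no coefficient in (\ref{eq:Tb}) can be lowered while the others are kept.

The term that is independent of $f$ is also present for finite couplings. If $\hat\lambda_d/\sigma$ is unitary, then $R=G/\sigma^2$. The same $A$ and $\tau$ as in the second example give $|\tau_i\tau_jR_{ij}|=N\ell_{ij}(1+\rho)/(2\rho)\ge N\ell_{ij}$.

We do not claim that (\ref{eq:Tc}), or the sum in (\ref{eq:main}), is optimal.

\subsection{The Full KK Tower}\label{sec:tower}
Let $c_p,\Pi^p$ be the eigenvalues and spectral projectors of $c_Q$, and $c_q',\Pi'^q$ those of $c_d$. Summing all KK gluons replaces $A_{ij}D_{ij}$ in (\ref{eq:C4}) by \cite{Bauer}
\begin{equation}
\sum_{p,q}K_{pq}\,a(c_p)\Pi^p_{ij}\;a(c'_q)\Pi'^q_{ij}\,,\qquad K_{pq}=\frac{3-c_p-c_q'}{2(2-c_p-c_q')}\,.
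\end{equation}
Suppose that $|K_{pq}/\bar K-1|\le\eta<1/2$ for some $\bar K$. Let $\ell'_{ij}$ be the last expression in (\ref{eq:C4}), evaluated with the exact $C_4$ and divided by $\bar K$, and put $p_i=A_{ii}R_{ii}$.

By Cauchy--Schwarz, $\sum_pa(c_p)|\Pi^p_{ij}|\le\sqrt{A_{ii}A_{jj}}$, and likewise for $D$. Hence $\ell_{ij}\le\ell'_{ij}+\eta(p_i+p_j)/2$. Furthermore
\begin{equation}
\sum_ip_i\le{\rm tr}(AR)+2\ell\le3\mu_++2\ell'+2\eta\sum_ip_i\,.
\end{equation}
Together these give
\begin{equation}\label{eq:tower}
\bar\ell_{ij}\le\bar\ell'_{ij}+\frac{3\eta}4\,\frac{3\mu_++2\ell'}{1-2\eta}\,.
\end{equation}
With this substitution, (\ref{eq:main}) holds for the exact sum over the tower.

For $c_Q\in[0.35,0.65]$ and $c_d\in[0.55,0.65]$ one has $\eta=0.12$. The worst case allowed by (\ref{eq:tower}) then raises the total bounds of the next section by a factor of about $2$ at $f=1$~TeV, and about $1.3$ at large $f$. Below we use the factorised form (\ref{eq:C4}).

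\section{Numerical Consequences}
We use the following inputs, with masses and $\alpha_s$ taken near $3$~TeV:
\begin{gather*}
m_d=2.3~{\rm MeV},\quad m_s=46~{\rm MeV},\quad m_b=2.3~{\rm GeV},\quad\alpha_s=0.08,\quad g^2=0.425,\quad s_w^2=0.231,\\
kL=36.8,\quad|V_{td}|=0.0086,\quad|V_{ts}|=0.041,\quad X_{SM}=1.47,\quad Y_{SM}=0.95\,.
\end{gather*}
With $\hat f=f/{\rm TeV}$, they give $\xi=0.128$ and
\begin{equation}\label{eq:pref}
\frac{\pi^2kL\,m_im_j}{f^2|V_{ti}V_{tj}|^2}=\frac{(0.309,\ 0.0260,\ 0.0229)}{\hat f^2}\qquad\text{for }(K,\ B_d,\ B_s)\,.
\end{equation}

The mixing operators with two left-handed or two right-handed currents have the coefficients
\begin{equation}\label{eq:C1}
C_1^{ij}=\frac{\pi kL\,\alpha_L}{f^2}A_{ij}^2\,,\qquad\tilde C_1^{ij}=\frac{\pi kL\,\alpha_R}{f^2}D_{ij}^2\,.
\end{equation}
Here $\alpha_{L,R}=\alpha_s/3+[g^2((T^3_L)^2+(T^3_R)^2)+\frac49g_X^2]/4\pi$, with $g_X^2=e^2/(1-2s_w^2)$. Numerically $\alpha_L=0.050$ and $\alpha_R=0.067$.

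\subsection{Ceilings for $K$ and $B$ Decays}\label{sec:ceil}
As reference values we take
\begin{equation}\label{eq:ref}
|C_4^{sd}|\le3.6\cdot10^{-15}\,,\qquad|C_4^{bd}|\le10^{-13}\,,\qquad|C_4^{bs}|\le2\cdot10^{-12}
\end{equation}
in GeV$^{-2}$. The first is the limit from $\Delta M_K$ in \cite{UTfit}. The other two are round numbers of the size of the limits in \cite{ETM,SV}. Such limits are obtained one operator at a time. If cancellations between operators by a factor $\Delta$ are admitted, the $f$-independent terms below must be multiplied by $\Delta$.

Equation (\ref{eq:C4}) gives $(\ell_{sd},\ell_{bd},\ell_{bs})\le(0.056,0.031,0.031)\hat f^2$. For $\sigma_+\le3$ and $\sigma_-\le1$, the curly bracket in (\ref{eq:main}) is at most $0.62/\sigma_-^2+2.33\,\bar\ell_{ij}$. Table~\ref{tab} shows the resulting bounds.

\begin{table}[ht]
\caption{\label{tab}Upper bounds from (\ref{eq:main}) and (\ref{eq:ref}) for $N\le30$, $\sigma_+\le3$, $\sigma_-\le1$ and $0.35\le c_Q\le0.7$. All entries scale linearly with $N$. The last column has $\sigma_-=1$.}
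\begin{center}
\begin{tabular}{llll}
\hline
& Gauge mixing & Including KK fermions & Total at $M_{KK}=4.9$~TeV\\
\hline
$|\delta X_K|$ & $2.3/(\sigma_-\hat f)^2+0.80$ & $5.8/(\sigma_-\hat f)^2+1.9$ & $3.3$\\
$|\delta X_d|$ & $0.20/(\sigma_-\hat f)^2+0.06$ & $0.49/(\sigma_-\hat f)^2+0.14$ & $0.26$\\
$|\delta X_s|$ & $0.17/(\sigma_-\hat f)^2+0.05$ & $0.43/(\sigma_-\hat f)^2+0.12$ & $0.23$\\
\hline
\end{tabular}
\end{center}
\end{table}

At $\hat f=\sigma_-=1$, gauge mixing can change $X_d$ and $X_s$ by at most $17\%$ and $15\%$. The scan of \cite{Gori}, with somewhat different inputs, reached $12\%$ and $8\%$. A bound valid for all points thus lies within a factor of two of the sampled range.

At $M_{KK}=4.9$~TeV and with KK fermions included, we obtain
\begin{equation}
0.5\le\frac{Br(B_d\to\mu^+\mu^-)}{Br(B_d\to\mu^+\mu^-)_{SM}}\le1.7\,,\qquad
0.7\le\frac{Br(B\to K\nu\bar\nu)}{Br(B\to K\nu\bar\nu)_{SM}}\le1.4\,.
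\end{equation}
Large kaon effects, on the other hand, are attained. The point (\ref{eq:ex0}) with $N_0=26$ and $\sigma_\pm=3,1$ gives $|\delta X_K|=1.8/\hat f^2$, which is still $30\%$ of the SM amplitude at this scale.

For comparison, the operator $\tilde C_1$ in (\ref{eq:C1}) bounds the gauge contribution directly. Taking $|\tilde C_1^{sd}|\le10^{-12}$ and $|\tilde C_1^{bs}|\le2\cdot10^{-11}$ in GeV$^{-2}$, it gives $|\delta X_K|\le11/\hat f$ and $|\delta X_s|\le0.43/\hat f$, with no condition on the Yukawa couplings. For $\sigma_-=1$ and $1\le\hat f\le4$, Table~\ref{tab} is stronger by a factor of three to four for kaons and of about two for $B_s$.

\subsection{What Would a Large Effect in $B$ Decays Mean?}
The dependence on $\sigma_-$ cannot be removed, and small singular values are not rare in random matrices. Consider (\ref{eq:ex0}) with $ij=bs$, $\sigma_-=0.6$, $\sigma_+=2.4$, $N_0=26$, $N=30$ and $\hat f=1$. Then $r=1.30$ and $|\delta X_s|=0.39$. For a suitable phase this doubles $Br(B_s\to\mu^+\mu^-)$.

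At this point $\|\lambda_d\|\le3$, and the $K$ and $B_d$ systems receive no tree level correction. By (\ref{eq:C1}), $\Delta M_s$ changes by less than $20\%$.

A large effect in a rare $B$ decay would therefore not by itself rule out the model. It would constrain the smallest singular value of the 5D Yukawa matrix. Under the hypotheses of Table~\ref{tab}, any $|\delta X_s|>0.12$ implies
\begin{equation}
\sigma_-\hat f\le\sqrt{\frac{0.43}{|\delta X_s|-0.12}}\,.
\end{equation}

\subsection{Do $S_{\psi\phi}$ and Rare $K$ Decays Exclude Each Other?}
We set $\hat f=1$, as in \cite{Gori}. In the order $(d,s,b)$ and in the standard CKM phase convention, define
\begin{equation}\label{eq:family}
A=S\begin{pmatrix}1&0&0\\0&1&\omega\zeta_B\\0&\omega^*\zeta_B^*&1\end{pmatrix}S\,,\qquad
R=\frac12\,S^{-1}\begin{pmatrix}1&\zeta_K^*&0\\\zeta_K&1&0\\0&0&1\end{pmatrix}S^{-1}\,,
\end{equation}
where
\begin{equation}
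S^2={\rm diag}\left(\frac{|V_{td}|^2}{10},\frac{|V_{ts}|^2}{10},\frac{|V_{tb}|^2}4\right),\qquad\omega=\frac{\lambda_t^{sb}}{|\lambda_t^{sb}|}\,.
\end{equation}
The complex parameters obey $|\zeta_K|,|\zeta_B|\le1/2$ and ${\rm Re}\,\zeta_B\ge0$. By Sec.~\ref{sec:par}, each choice defines a point with the correct quark masses and CKM matrix. The construction uses partial alignment, an idea familiar from proposed solutions of the $\epsilon_K$ problem \cite{Align}.

\paragraph{The couplings are perturbative.}
The eigenvalues of $2AR$ are $1+\nu$, where
\begin{equation}
\nu^3-(|\zeta_K|^2+|\zeta_B|^2)\,\nu-|\zeta_K\zeta_B|^2=0\,.
\end{equation}
The left side is positive for $\nu\ge1$. For $\nu\le-2/3$ it increases with $|\zeta_K|$ and $|\zeta_B|$, so it is at most $\nu^3-\nu/2-1/16<0$. The singular values of $\hat\lambda_d$ therefore lie in $(1,\sqrt6)$.

The eigenvalues of $A$ and $D$ lie between $a(0.65)=5.6\cdot10^{-6}$ and $a(0.35)=0.26$. Thus $z\ge0.85$ and $\|\lambda_d\|<2.9$. In the top sector,
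\begin{equation}
N=20+\frac{4\,|1-\sqrt{5/2}\,\zeta_B|^2}{1-|\zeta_B|^2}<29\,.
\end{equation}
Equation (\ref{eq:up}) with $\sigma_u=3$ then gives $c_u>-0.9$. All entries of $\lambda_{u,d}$ respect the limit of $3$ imposed in \cite{Rare}.

\paragraph{The two sectors decouple.}
Every function of $c_Q$ has vanishing $sd$ and $bd$ entries, and every function of $c_d$ has vanishing $bs$ and $bd$ entries. Gauge boson exchange therefore generates no left-right operator in any of the three systems, even for the full tower. Mixing in the $B_d$ system is unchanged, and $H_{sd}=0$. The $B_s$ mixing amplitude depends only on $\zeta_B$, and the kaon amplitudes depend only on $\zeta_K$.

\paragraph{$B_s$ mixing.}
The SM coefficient is $C_1^{SM}=5.2\cdot10^{-8}(\lambda_t^{sb})^2$~GeV$^{-2}$. Including a factor $0.92$ from running to the weak scale, (\ref{eq:C1}) gives
\begin{equation}
M_{12}^s/M_{12}^{s,SM}\approx1+2.6\,\zeta_B^2\,.
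\end{equation}
The correction fills a disc of radius about $0.65$. Keeping $\Delta M_s$ at its SM value, the mixing phase can be shifted by up to $2\arcsin(0.32)\approx37^\circ$. This gives $|S_{\psi\phi}|\approx0.6$.

\paragraph{Kaons.}
From (\ref{eq:dX}) and (\ref{eq:pref}),
\begin{equation}
\lambda_t^{sd}\,\delta X_K=-1.55\,|\lambda_t^{sd}|\,\zeta_K\,,\qquad\tilde C_1^{sd}=1.9\cdot10^{-14}\,\zeta_K^2~{\rm GeV}^{-2}\,.
\end{equation}
The effect on $\Delta M_K$ is negligible. For real or imaginary $\zeta_K$, the tree level contribution to $\epsilon_K$ vanishes.

In units of $|V_{us}|^5$, the SM amplitude for $K\to\pi\nu\bar\nu$ is $-1.22+0.35i$, including charm, and the new term is $-0.94\,\zeta_K$. Therefore
\begin{equation}
\zeta_K=\frac12:\quad\frac{Br(K^+\to\pi^+\nu\bar\nu)}{Br_{SM}}\approx1.8\,,\qquad\qquad
\zeta_K=-\frac i2:\quad\frac{Br(K_L\to\pi^0\nu\bar\nu)}{Br_{SM}}\approx5.5\,.
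\end{equation}
These values match the largest enhancements found in \cite{Gori}, and they hold for every $\zeta_B$. By continuity, the simultaneous effects persist on an open set of parameters.

\paragraph{Scope of the example.}
At one loop, a right-handed $Z$ coupling also contributes to $\epsilon_K$ \cite{Bobeth}. This term, like the one from a generic phase of $\zeta_K$, can be compensated by tuning a small $A_{sd}$. An entry of $0.01\sqrt{A_{ss}A_{dd}}$ already produces $|C_4^{sd}|\approx10^{-16}$~GeV$^{-2}$, far outside the range allowed for ${\rm Im}\,C_4^{sd}$.

We have imposed quark masses, CKM parameters and mixing in the down sector, but not $D$ mixing, $\epsilon'/\epsilon$ or dipole observables. The example also says nothing about how often a random scan finds such points. Its extreme members are now excluded by collider searches, by $S_{\psi\phi}$, and by the NA62 result $Br(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\cdot10^{-11}$ \cite{NA62}. What it establishes is that the model itself does not impose the exclusion.

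\section{Conclusions}
We have described the down sector of the custodially protected model by two positive matrices, in terms of which the quark masses and mixings are reproduced identically. The top mass and the singular values of the 5D Yukawa matrix then lead to the inequality (\ref{eq:main}) between $\Delta F=1$ and $\Delta F=2$ amplitudes. Its gauge part has optimal coefficients.

The matrix inequality is exact, and additional experimental constraints cannot weaken it. Its application to decay rates neglects loops and higher orders in $v^2/f^2$. The latter include terms of relative size $Nm_t^2/(2f^2)$, which for $N=30$ is about $30\%$ at $f=1$~TeV and $8\%$ at $f=2$~TeV.

Of the two patterns proposed in \cite{Gori}, one survives in a precise form and the other does not:

{\it The largest possible corrections to rare $B$ decay amplitudes lie about an order of magnitude below those for kaons, and are bounded by (\ref{eq:main}). Exceeding the ceilings of Table~\ref{tab} at a given KK scale requires a smaller singular value of the down-type Yukawa matrix, a more strongly coupled top quark, or cancellations in meson mixing. A large $S_{\psi\phi}$ and large effects in rare $K$ decays can occur together.}

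\end{document}
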